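# The genus two SU(2) character variety is ℂP³: a proof by polar decomposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an explicit homeomorphism from the SU(2) character variety of the closed genus two surface to ℂP³ = SO(6)/U(3). A representation determines a skew-symmetric 6×6 matrix, and we send it to the orthogonal factor in the polar decomposition of that matrix. Bijectivity follows from an elementary determinant inequality and convexity. The map is a diffeomorphism on the non-abelian locus. This also yields the Herald–Kirk decomposition theorem, in a slightly stronger form.

## 1. Introduction

Identify SU(2) with the unit quaternions. Write $\langle p,q\rangle=\operatorname{Re}(p\bar q)$ and $[a,b]=aba^{-1}b^{-1}$. The character variety of the closed oriented surface of genus two is the compact space

$$\chi=\{(a,b,c,d)\in SU(2)^4:\ [a,b][c,d]=1\}/\text{conjugation}.$$

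Let $\chi^*\subset\chi$ be the set of non-abelian classes.

### Previous results

The space $\chi$ is homeomorphic to $\mathbb{CP}^3$. I know of three earlier proofs.

* Narasimhan and Ramanan [NR] identified the moduli space of semistable rank two bundles with trivial determinant on a genus two curve with $\mathbb{CP}^3$. The Narasimhan–Seshadri correspondence [NS] identifies that moduli space with $\chi$.
* Choi [Ch] used a pants decomposition and a case analysis of degenerate spherical triangles. His proof takes as input Huebschmann's theorem that $\chi$ is a topological manifold (see [HK, §1.2]). The related toric approach of [HJNX] identifies dense open subsets of the two spaces.
* Herald and Kirk [HK] first prove that $\chi$ is a manifold, using a branched double cover from [Ki] and an equivariant Morse lemma. They then cut $\chi$ into two pieces and identify the harder piece using Siebenmann's approximation theorem for cell-like maps. They finish with Wall's classification of 6-manifolds.

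### What is new

We write down a homeomorphism and verify it by linear algebra. Let $\mathcal J_+$ be the space of real skew-symmetric $6\times6$ matrices $J$ with $J^2=-I$ and Pfaffian $\operatorname{Pf}J=1$. This is the classical model $SO(6)/U(3)$ of $\mathbb{CP}^3$, recalled at the end of §3.

**Theorem 1.** *Given a representation $\rho=(a,b,c,d)$, put $h=(dc)^{-1}ab$ and*

$$(q_1,\dots,q_6)=(a,\ 1,\ b,\ ch,\ h,\ dh).\tag{1}$$

*Let $A$ be the skew-symmetric matrix with $A_{jk}=\langle q_j,q_k\rangle$ for $j<k$. Then $A$ is invertible, and*

$$\Phi[\rho]=A\,(-A^2)^{-1/2}$$

*defines a homeomorphism $\Phi:\chi\to\mathcal J_+\cong\mathbb{CP}^3$.*

The proof occupies §§2–3. It treats central, abelian and non-abelian representations all at once. It needs no local analysis of singular points, no holomorphic bundles, and no approximation or classification theorems. That $\chi$ is a manifold is a consequence.

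In §4 we deduce the finer structure. Any embedded curve separating the surface into two punctured tori represents $[a,b]$ for suitable standard generators. Its character is $\kappa=\operatorname{Re}[a,b]$, which clearly equals $1$ on the abelian classes.

**Theorem 2.**

1. *$\Phi$ maps $\chi^*$ diffeomorphically onto an open subset of $\mathbb{CP}^3$, and maps $\{\kappa=-1\}$ onto $\mathbb{RP}^3$.*
2. *$\{\kappa\le0\}$ is a closed tubular neighborhood of $\{\kappa=-1\}$ in $\chi^*$, diffeomorphic to $\mathbb{RP}^3\times D^3$.*
3. *$\{\kappa\ge0\}$ is homeomorphic to the smooth oriented $D^2$-bundle over $S^2\times S^2$ of Euler class $(2,2)$, by a homeomorphism that is a diffeomorphism on all of $\{\kappa\ge0\}\cap\chi^*$.*

Theorem 1 contains [HK, Theorem B]. Theorem 2 contains [HK, Theorem A], where the homeomorphism in part 3 is shown to be a diffeomorphism on $\{0\le\kappa\le\frac12\}$.

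**Credit for the ingredients.** Encoding $SL_2$ characters by points on the 3-sphere, their Clifford product and their Gram (or Stokes) matrix appears in Fan–Whang [FW]. It is close to Kirk's description in [Ki]. Lemma 3(a) is the Ostrowski–Taussky inequality, and (4) is Wick's formula. The separation argument in §2 is the usual duality argument for determinant maximization [VBW]. The proof of Theorem 2(2) follows the fibration argument of [HK]. Everything we need from these sources is proved below. To my knowledge, the map $\Phi$ and Proposition 4 are new.

## 2. Correlation matrices and complex structures

In this section matrices are real, and $N$ is a positive even integer. For a symmetric $N\times N$ matrix $G$, let $\widehat G$ be the skew-symmetric matrix with the same entries above the diagonal.

**Lemma 3.**

(a) *If $P$ is symmetric positive definite and $K$ is skew, of any size, then $\det(P+K)\ge\det P$. Equality holds only if $K=0$.*

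(b) *If $G$ is a symmetric positive semidefinite $N\times N$ matrix, then $\det\widehat G\le\prod_jG_{jj}$. If both sides are equal and nonzero, then $\operatorname{rank}G\le N/2$.*

*Proof.* (a) Let $\pm i\lambda_1,\dots,\pm i\lambda_m$ be the nonzero eigenvalues of the skew matrix $P^{-1/2}KP^{-1/2}$. Then $\det(P+K)=\det P\cdot\prod_j(1+\lambda_j^2)$.

(b) We may assume that $\widehat G$ is invertible, so that $\det\widehat G=(\operatorname{Pf}\widehat G)^2>0$. Write $G=V^TV$, where $V$ is $r\times N$ and $r=\operatorname{rank}G$. The matrix $\widehat G+G$ is upper triangular, so

$$\prod_jG_{jj}=\det(\widehat G+V^TV)=\det\widehat G\cdot\det\big(I_r+V\widehat G^{-1}V^T\big).$$

Since $V\widehat G^{-1}V^T$ is skew, the last factor is at least $1$ by (a). If it equals $1$, then $V\widehat G^{-1}V^T=0$. In that case $\widehat G^{-1}$ embeds $\operatorname{im}V^T$ in $\ker V$, so $r\le N-r$. ∎

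Let $\mathcal C$ be the compact convex set of $N\times N$ *correlation matrices*, that is, symmetric positive semidefinite matrices with all diagonal entries $1$. By Lemma 3,

$$\det\widehat G\le1\qquad\text{for all }G\in\mathcal C.\tag{2}$$

Define

$$\mathcal M=\{G\in\mathcal C:\det\widehat G=1\},\qquad \mathcal J=\{J:\ J^T=-J,\ J^2=-I\}.$$

An invertible skew matrix $A$ has polar decomposition $A=JP$, where $P=(-A^2)^{1/2}$ and $J$ is orthogonal. Since $P$ commutes with $A$, the factor $J=\operatorname{pol}(A)$ lies in $\mathcal J$ and commutes with $A$ and $P$. It depends smoothly on $A$.

For $J\in\mathcal J$, let $L_J$ be the vector space of skew matrices commuting with $J$. These are the matrices $JS$ with $S$ symmetric and commuting with $J$. By uniqueness of the polar decomposition, the fiber $\operatorname{pol}^{-1}(J)$ is

$$L_J^+=\{JP\in L_J:\ P\text{ positive definite}\},$$

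an open convex cone in $L_J$.

The function $f=\log\det$ is strictly concave on $L_J^+$. Indeed, for $A=JP\in L_J^+$ and $0\ne X=JS\in L_J$,

$$f'(A)[X]=\operatorname{tr}(A^{-1}X),\qquad f''(A)[X,X]=-\operatorname{tr}\big((P^{-1/2}SP^{-1/2})^2\big)<0.\tag{3}$$

**Proposition 4.** *The map $\mathcal M\to\mathcal J$, $G\mapsto\operatorname{pol}(\widehat G)$, is a homeomorphism, and $\operatorname{Pf}\operatorname{pol}(\widehat G)=\operatorname{Pf}\widehat G$.*

*Proof.* Both Pfaffians are $\pm1$. They agree because $\widehat G$ and $J=\operatorname{pol}(\widehat G)$ lie in the convex set $L_J^+$ of invertible matrices. The map is continuous and $\mathcal M$ is compact, so it remains to prove bijectivity. Fix $J\in\mathcal J$.

**Injectivity.** Suppose $G_0\ne G_1$ lie in $\mathcal M$ and $\widehat G_0,\widehat G_1\in L_J^+$. By strict concavity, their midpoint $G\in\mathcal C$ has $\det\widehat G>1$. This contradicts (2).

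**Surjectivity.** Choose $G$ maximizing $\det\widehat G$ on the compact set $\{G\in\mathcal C:\widehat G\in\overline{L_J^+}\}$. The maximum is positive, because $\widehat G=\varepsilon J$ is allowed for small $\varepsilon>0$. Hence $A=\widehat G$ lies in $L_J^+$, say $A=JP$. By (2), it suffices to show that $\det A\ge1$.

For $X\in L_J$, let $H(X)$ be the symmetric matrix with $\widehat{H(X)}=X$ and with every diagonal entry equal to $\frac1N\operatorname{tr}(A^{-1}X)$. It depends linearly on $X$.

We claim that no $H(X)$ is positive definite. Otherwise, rescale $X$ so that the diagonal entries of $H(X)$ are $1$. For small $\varepsilon>0$, the matrix $G'=(1+\varepsilon)H(X)-\varepsilon I$ lies in $\mathcal C$, and $\widehat{G'}=(1+\varepsilon)X\in L_J$. By (3),

$$f'(A)\big[\widehat{G'}-A\big]=(1+\varepsilon)N-N>0.$$

Moving a short distance from $G$ toward $G'$ then contradicts maximality. This proves the claim.

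Now separate the linear space $H(L_J)$ from the open cone of positive definite matrices by a hyperplane. This gives a nonzero symmetric positive semidefinite matrix $Z$ with $\operatorname{tr}(ZH(X))=0$ for all $X\in L_J$. Scale it so that $\operatorname{tr}Z=N$. Splitting the trace into diagonal and off-diagonal terms gives

$$0=\operatorname{tr}(ZH(X))=\operatorname{tr}(A^{-1}X)-\operatorname{tr}(\widehat ZX)\qquad(X\in L_J).$$

So the skew matrix $Y=\widehat Z-A^{-1}$ is orthogonal to $L_J$.

Conjugation by $J$ is an orthogonal involution of the space of skew matrices, with fixed space $L_J$. Therefore $Y$ anticommutes with $J$, and so $JY$ is skew. Also $J\widehat Z=P^{-1}+JY$ and $\det J=1$. Both parts of Lemma 3 and the AM–GM inequality now give

$$\frac1{\det A}=\det P^{-1}\le\det(J\widehat Z)=\det\widehat Z\le\prod_jZ_{jj}\le\Big(\frac{\operatorname{tr}Z}{N}\Big)^N=1.\qquad∎$$

## 3. Proof of Theorem 1

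From now on $N=6$. Put $\mathcal M_+=\{G\in\mathcal C:\operatorname{Pf}\widehat G=1\}$. By Lemma 3(b), every $G\in\mathcal M_+$ has rank at most $3$.

**Proposition 5.** *Sending $\rho$ to the Gram matrix $G=(\langle q_j,q_k\rangle)$ of the tuple (1) defines a homeomorphism $\chi\to\mathcal M_+$.*

*Proof.* We first show that any six quaternions, with Gram matrix $G$, satisfy

$$\operatorname{Pf}\widehat G=\tfrac12\operatorname{Re}\big(q_1\bar q_2q_3\bar q_4q_5\bar q_6+\bar q_1q_2\bar q_3q_4\bar q_5q_6\big).\tag{4}$$

The matrices $\gamma_j=\begin{pmatrix}0&q_j\\ \bar q_j&0\end{pmatrix}$ satisfy $\gamma_j\gamma_k+\gamma_k\gamma_j=2G_{jk}I$. The functional $\tau=\frac12\operatorname{Re}\operatorname{tr}$ on quaternionic $2\times2$ matrices satisfies $\tau(I)=1$ and $\tau(MM')=\tau(M'M)$. Moving $\gamma_1$ past the other factors therefore gives

$$\tau(\gamma_1\cdots\gamma_{2m})=\sum_{k=2}^{2m}(-1)^kG_{1k}\,\tau(\gamma_2\cdots\gamma_{k-1}\gamma_{k+1}\cdots\gamma_{2m}).$$

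This is the recursion that expands a Pfaffian along its first row. By induction $\tau(\gamma_1\cdots\gamma_6)=\operatorname{Pf}\widehat G$, which is (4).

Any six unit quaternions with $q_2=1$ can be written uniquely as $(a,1,b,ch,h,dh)$ with $a,b,c,d,h\in SU(2)$. For such a tuple, (4) reads

$$\operatorname{Pf}\widehat G=\tfrac12\big(\langle ab,\,dch\rangle+\langle ba,\,cdh\rangle\big).$$

This equals $1$ exactly when $ab=dch$ and $ba=cdh$. These two equations are equivalent to $h=(dc)^{-1}ab$ and $[a,b]=[d,c]$. Since $[d,c]=[c,d]^{-1}$, formula (1) is a conjugation-equivariant bijection

$$\{\text{representations}\}\longrightarrow\{(q_1,\dots,q_6)\in SU(2)^6:\ q_2=1,\ G\in\mathcal M_+\}.$$

In particular, we get a continuous map $\chi\to\mathcal M_+$.

This map is onto. Each $G\in\mathcal M_+$ has rank at most $3$, so it is the Gram matrix of six unit vectors in $\mathbb H=\mathbb R^4$. After an isometry we may assume $q_2=1$.

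It is also one-to-one. Two tuples with the same Gram matrix $G\in\mathcal M_+$ differ by an element of $O(4)$. Each tuple lies in a hyperplane, so after composing with a reflection we may take this element in $SO(4)$. It fixes $q_2=1$, so it is conjugation by a unit quaternion.

Since $\chi$ is compact, the map is a homeomorphism. ∎

The map $\Phi$ is the composite of the homeomorphisms $\chi\to\mathcal M_+$ of Proposition 5 and $\mathcal M_+\to\mathcal J_+$ of Proposition 4. **This proves Theorem 1.** ∎

**The classical identification $\mathcal J_+\cong\mathbb{CP}^3$.** Let $\Lambda^\pm\subset\Lambda^2\mathbb R^4$ be the self-dual and anti-self-dual subspaces. The wedge product is a symmetric bilinear form on $\Lambda^2\mathbb C^4$, and it is positive definite on the real form $\Lambda^+\oplus i\Lambda^-$. Identify this real form with $\mathbb R^3\oplus\mathbb R^3$ using orthonormal bases of the summands.

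Taking the $i$-eigenspace identifies $\mathcal J$ with the space of isotropic 3-planes in $\Lambda^2\mathbb C^4$. By the Klein correspondence [GH, Ch. 6], this space has two components, and $\ell\mapsto\ell\wedge\mathbb C^4$ is a diffeomorphism from $\mathbb{CP}^3$ onto one of them. After changing the sign of a basis vector if necessary, that component is $\mathcal J_+$. We write $J_\ell$ for the matrix corresponding to the line $\ell$.

## 4. Proof of Theorem 2

Recall the standard smooth structure on $\chi^*$ [Go]. The non-abelian representations form a 9-dimensional submanifold of $SU(2)^4$. The group $SO(3)$ acts freely on it by conjugation, with quotient the 6-manifold $\chi^*$.

### Part 1: smoothness

The map $\Phi$ is smooth and injective on $\chi^*$, so it suffices to show that its differential is injective. Let $\rho_t$ be a smooth path of non-abelian representations, with matrices $G_t$, $A_t=\widehat G_t$ and $J_t=\operatorname{pol}(A_t)$. Dots denote derivatives at $t=0$. Suppose $\dot J=0$.

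Differentiating $A_tJ_t=J_tA_t$ shows that $\dot A\in L_{J_0}$. Differentiating $f(A_t)=0$ twice gives

$$f'(A_0)[\ddot A]+f''(A_0)[\dot A,\dot A]=0.$$

By (2) and the convexity of $\mathcal C$, we have $f\le0$ at $\frac12(A_t+A_{-t})=A_0+\frac12t^2\ddot A+o(t^2)$. Hence $f'(A_0)[\ddot A]\le0$, and so $f''(A_0)[\dot A,\dot A]\ge0$. By (3), $\dot A=0$, that is, $\dot G=0$.

Since $\rho_0$ is non-abelian, some triple $(1,q_j,q_k)$ is linearly independent for small $t$. After conjugating $\rho_t$ by a smooth path, we may assume that Gram–Schmidt turns this triple into $(1,\mathbf i,\mathbf j)$. As $\operatorname{rank}G_t\le3$, all six quaternions then lie in the span of $1,\mathbf i,\mathbf j$, and their coordinates are smooth functions of the entries of $G_t$. Thus $\dot G=0$ implies $\dot\rho=0$, as required.

### Part 1: the real points

Complex conjugation of $\mathbb C^4$ induces an antilinear map of $\Lambda^2\mathbb C^4$, which acts on $\Lambda^+\oplus i\Lambda^-$ by $\sigma=\operatorname{diag}(I_3,-I_3)$. Hence $J_{\bar\ell}=-\sigma J_\ell\sigma$. So $\mathbb{RP}^3$ consists of the $J\in\mathcal J_+$ whose two diagonal $3\times3$ blocks vanish.

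Write the Gram matrix of $\rho$ as $G=\begin{pmatrix}G_-&R\\R^T&G_+\end{pmatrix}$. Here $G_-$ and $G_+$ are the Gram matrices of $(a,1,b)$ and $(c,1,d)$. We have

$$\kappa=\langle ab,ba\rangle=1-\tfrac12|ab-ba|^2=1-2\,|\operatorname{Im}a\times\operatorname{Im}b|^2=1-2\det G_-.\tag{5}$$

In the same way, $\kappa=1-2\det G_+$. Three unit vectors have Gram determinant $1$ exactly when they are orthonormal. So the conditions $\kappa=-1$, $G_-=I$ and $G_+=I$ are equivalent.

If they hold, then $\operatorname{rank}G\le3$ forces $R$ to be orthogonal. Then $\widehat G=\begin{pmatrix}0&R\\-R^T&0\end{pmatrix}$ is its own polar factor, and it lies in $\mathbb{RP}^3$. Conversely, every $J\in\mathbb{RP}^3$ has this form with $R$ orthogonal, and so equals $\widehat G$ for $G=(I\ \ R)^T(I\ \ R)\in\mathcal M_+$. Hence $\Phi\{\kappa=-1\}=\mathbb{RP}^3$.

### Part 2

Let $\Omega\subset\mathbb R^3$ be the open convex set of positive definite $3\times3$ correlation matrices. By (5) and the compactness of $\chi$, the map $G_-:\{\kappa<1\}\to\Omega$ is proper. We check that it is a submersion.

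For imaginary quaternions $\xi,\eta$,

$$\frac{d}{dt}\Big|_{t=0}[ae^{t\xi},be^{t\eta}]=ab\,\big((b^{-1}\xi b-\xi)+(\eta-a^{-1}\eta a)\big)\,a^{-1}b^{-1}.$$

If $a$ and $b$ do not commute, the two summands fill the distinct planes $(\operatorname{Im}b)^\perp$ and $(\operatorname{Im}a)^\perp$ in $\operatorname{Im}\mathbb H$. So the commutator map is a submersion at non-commuting pairs. It follows that $(a,b,c,d)\mapsto(a,b)$ is a submersion on $\{[a,b]=[d,c]\ne1\}$.

The off-diagonal entries of $G_-$ are

$$\cos\alpha,\qquad\cos\beta,\qquad\cos\alpha\cos\beta+\sin\alpha\sin\beta\cos\theta.$$

Here $\operatorname{Re}a=\cos\alpha$, $\operatorname{Re}b=\cos\beta$, and $\theta$ is the angle between $\operatorname{Im}a$ and $\operatorname{Im}b$. These three angles vary independently in $(0,\pi)$, so $G_-$ is a submersion.

By Ehresmann's theorem, a proper submersion is a smooth fiber bundle. This bundle is trivial because $\Omega$ is convex. Its fiber over $I$ is $\{\kappa=-1\}$, which is diffeomorphic to $\mathbb{RP}^3$ by part 1.

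The function $-\log\det:\Omega\to[0,\infty)$ is proper and has positive definite Hessian. Its only critical point is therefore the nondegenerate minimum at $I$. So $\{\det\ge\frac12\}\subset\Omega$ is a smooth closed 3-ball with center $I$. By (5), its preimage is $\{\kappa\le0\}$. This proves part 2.

### Part 3

We recall a standard decomposition of $\mathbb{CP}^3$, also used in [HK]. Put $s[\zeta]=|\zeta\cdot\zeta|/|\zeta|^2$, where $\zeta\cdot\zeta=\sum\zeta_j^2$. Then $\{s=1\}=\mathbb{RP}^3$, and $\{s=0\}$ is the quadric $Q\cong\mathbb{CP}^1\times\mathbb{CP}^1$.

* Take $u,w\in\mathbb R^4$ with $|u|=1$, $w\perp u$ and $|w|<1$, modulo a common sign. The map $(u,w)\mapsto[u+iw]$ is a diffeomorphism onto $\{s>0\}$. To invert it, scale $\zeta$ so that $\zeta\cdot\zeta>0$ and $|\operatorname{Re}\zeta|=1$. Here $s=(1-|w|^2)/(1+|w|^2)$. So $T=\{s\ge\frac35\}=\{|w|\le\frac12\}$ is a closed tubular neighborhood of $\mathbb{RP}^3$.

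* Take a unit vector $z\in\mathbb C^4$ with $z\cdot z=0$, and $\lambda\in\mathbb C$ with $|\lambda|<1$, modulo $(z,\lambda)\sim(e^{i\theta}z,e^{2i\theta}\lambda)$. The map $(z,\lambda)\mapsto[z+\lambda\bar z]$ is a diffeomorphism onto $\{s<1\}$. To invert it, solve $2\lambda/(1+|\lambda|^2)=\zeta\cdot\zeta/|\zeta|^2$ for $\lambda$, and normalize $\zeta-\lambda\bar\zeta$ to get $z$. So $E=\{s\le\frac35\}=\{|\lambda|\le\frac13\}$ is the disc bundle of $\mathcal O(2)|_Q$. Its Euler class is $(2,2)$, because both factors of $Q$ are embedded as lines.

By parts 1 and 2, $\Phi\{\kappa\le0\}$ is also a smooth closed tubular neighborhood of $\mathbb{RP}^3$. Any two closed tubular neighborhoods of a closed submanifold of a closed manifold are ambient isotopic [Hi, §§4.5, 4.6, 8.1]. So some diffeomorphism $\psi$ of $\mathbb{CP}^3$ carries $\Phi\{\kappa\le0\}$ onto $T$.

The homeomorphism $\psi\circ\Phi$ carries the boundary $\{\kappa=0\}$ onto $\partial T$, and hence carries $\{\kappa\ge0\}$ onto $E$. By part 1, it is a diffeomorphism on the non-abelian locus. ∎
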